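# A double affine Hecke category with modular symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double affine Hecke algebra of $GL_n$ carries an action of the braid group $\mathrm{Br}_3=\widetilde{SL}_2(\mathbb Z)$, which includes Cherednik's Fourier transform. We construct a stable monoidal $\infty$-category with this algebra as its Grothendieck ring, and lift the modular action to it homotopy coherently. The category receives the extended affine Hecke category and acts on a categorified polynomial representation.

The construction glues complexes of Soergel bimodules over the configuration space of a torus. A fiber functor reduces the construction of modules over the glued category to identities in an ordinary group.

## 1. Introduction

### 1.1. Overview

Fix $n\ge2$. The double affine braid group has generators $T_1,\dots,T_{n-1}$, $X_1,\dots,X_n$, $\pi$ and a central generator $q$. The $T_i$ satisfy the braid relations, and

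$$X_iX_j=X_jX_i,\qquad T_iX_iT_i=X_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1),\tag{1.1}$$

$$\begin{aligned}\pi T_i\pi^{-1}&=T_{i+1}\quad(i<n-1),&\qquad \pi^nT_i\pi^{-n}&=T_i,\\ \pi X_i\pi^{-1}&=X_{i+1}\quad(i<n),& \pi X_n\pi^{-1}&=qX_1.\end{aligned}\tag{1.2}$$

The *double affine Hecke algebra* $\ddot H_n$ is the quotient of its group algebra over $\mathbb Z[v^{\pm1}]$ by $(T_i-v)(T_i+v^{-1})=0$. It acts faithfully on the *polynomial representation* $\mathbb Z[v^{\pm1},q^{\pm1}][X_1^{\pm1},\dots,X_n^{\pm1}]$, in which $T_i\cdot1=v$ and $\pi\cdot 1=1$ [Ch, §§1.4, 3.2].

The presentation hides the algebra's main symmetry. The group above is a central extension of the braid group of a torus, so the mapping class group $\mathrm{Br}_3$ of the torus relative to a disc acts on $\ddot H_n$. We call this the *modular action*. A quarter turn exchanges the affine Hecke subalgebras $\langle T_i,\pi,q\rangle$ and $\langle T_i,X_j,q\rangle$.

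The problem we address is to categorify $\ddot H_n$ together with this action.

### 1.2. Categorification theorem

**Theorem A** (Section 6). *There is a $\mathbb C$-linear stable monoidal $\infty$-category $\mathcal D_n$, equipped with a grading shift, such that:*

1. *$K_0(\mathcal D_n)\cong\ddot H_n$, where $v$ is the grading shift and double affine braids are classes of invertible objects.*
2. *$\mathrm{Br}_3$ acts homotopy coherently on $\mathcal D_n$ by monoidal equivalences, inducing the modular action.*
3. *There is a monoidal functor from the extended affine Hecke category $\mathcal H^{\mathrm{ext}}$ to $\mathcal D_n$ that takes the Rouquier complexes and the rotation to $T_i$ and $\pi$.*
4. *$\mathcal D_n$ acts on a stable $\infty$-category $\mathcal C$ whose Grothendieck group is the polynomial representation.*

Together, (2) and (3) provide such a functor from $\mathcal H^{\mathrm{ext}}$ for every slope on the torus.

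### 1.3. Extension theorem

We define a category $\mathcal D_n(\Sigma,N)$ and a braid group $\mathrm{Br}_n(\Sigma,N)$ for every connected oriented surface $\Sigma$ with a circle bundle $N$. Theorem A concerns the bundle of degree one on the torus.

The category $\mathcal H_n$ of complexes of Soergel bimodules has a fiber functor to a derived category $\mathcal G$ of bimodules. For a monoidal category $\mathcal K$ over $\mathcal G$, let $\Gamma(\mathcal K)$ be the group of isomorphism classes of invertible objects lying over permutation bimodules. Admissibility, in the next statement, is a faithfulness condition (Definition 2.1).

**Theorem B** (Section 3.3). *Let $\Phi\colon\mathcal H_n\to\mathcal K$ be admissible. The space of monoidal functors $\mathcal D_n(\Sigma,N)\to\mathcal K$ over $\mathcal G$ extending $\Phi$ is discrete. Its points correspond to the homomorphisms $\mathrm{Br}_n(\Sigma,N)\to\Gamma(\mathcal K)$ over $S_n$ that send each $T_i$ to the image under $\Phi$ of its Rouquier complex.*

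### 1.4. Context and proof outline

#### 1.4.1. Earlier work

Garland–Grojnowski [GG] and Varagnolo–Vasserot [VV] realize double affine Hecke algebras in the K-theory of affine Steinberg varieties. In those models the $X_j$ are line bundles, while $T_i$ and $\pi$ are correspondences. Exchanging the two at the categorical level is a form of S-duality, and is conjectural; compare [BFM]. The Soergel calculus of [MT, El] categorifies a single affine subalgebra, and Gorsky–Neguț [GN] relate its trace to the elliptic Hall algebra.

Before categorification, the modular action is explained by skein theory and factorization homology on the torus [MS, BBJ]. Our construction follows that picture. To our knowledge, no categorification of $\ddot H_n$ carrying the modular action was previously known.

#### 1.4.2. The fiber functor

Our method comes from Liu, Mazel-Gee, Reutter, Stroppel and Wedrich [LMRSW]. Their fiber functor forgets the difference between a crossing and its inverse, but remains faithful on Soergel bimodules. They use this to deduce an $\mathbb E_2$-structure from data in ordinary categories.

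We use the same idea to show that an admissible functor out of $\mathcal H_n$ is determined by its effect on braids. This gives both the gluing data for $\mathcal D_n$ and Theorem B.

#### 1.4.3. The polynomial representation

The modular action and a surjection $\ddot H_n\to K_0(\mathcal D_n)$ follow from the construction. The difficulty is injectivity, since K-theory does not commute with colimits. We prove it by constructing $\mathcal C$ from lattice chains with an endomorphism.

The finite-dimensional input is the braid group action of Bezrukavnikov–Riche [BR]. Its relation to Soergel bimodules through the Kostant slice is known from [Bez, Do]. What we add is a slice in the stack of lattice chains that is compatible with the relations (1.2) and large enough to be faithful.

**Warning.** We do not compute all morphism spaces of $\mathcal D_n$, nor the Grothendieck group of its idempotent completion. We make no claim about S-duality for the coherent categories above.

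### 1.5. Organization of the paper

Section 2 proves the rigidity statement. Section 3 constructs $\mathcal D_n(\Sigma,N)$ and proves Theorem B. Section 4 treats the affine Hecke category, through a Soergel version of a theorem of Tao–Travkin [TT]. Section 5 constructs $\mathcal C$, and Section 6 proves Theorem A.

## 2. Soergel bimodules over a fiber functor

### 2.1. Conventions

Let $\mathrm{st}$ be the symmetric monoidal $\infty$-category of small, stable, idempotent complete $\mathbb C$-linear $\infty$-categories with a grading shift $\langle1\rangle$. By default, a *monoidal category* is an algebra in $\mathrm{st}$, and a *2-category* is an $\mathrm{st}$-enriched $\infty$-category. We use two general facts.

* The functor $\mathrm K^b$ is a symmetric monoidal left adjoint to the forgetful functor from $\mathrm{st}$ to its additive analogue [LMRSW, §§3.4, 4.3].
* Delooping $\mathcal K\mapsto\mathrm B\mathcal K$ is a fully faithful functor to pointed 2-categories, left adjoint to taking endomorphisms of the base object [GH, §6.3]. The space of objects of $\mathrm B\mathcal K$ is $\mathrm B\mathcal K^\times$, where $\mathcal K^\times$ is the space of invertible objects.

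Put $W=S_n$ and $R=\mathbb C[x_1,\dots,x_n]$, with $\deg x_j=2$ and $\alpha_i=x_i-x_{i+1}$. A composition $\lambda$ of $n$ determines a parabolic subgroup $W_\lambda$ and its braid group $\mathrm{Br}_\lambda$. Let $\mathrm{SBim}_\lambda$ be the category of Soergel bimodules generated by $B_i=R\otimes_{R^{s_i}}R\langle-1\rangle$ for $s_i\in W_\lambda$, and put $\mathcal H_\lambda=\mathrm K^b(\mathrm{SBim}_\lambda)$. The Rouquier complexes are

$$F_i=(B_i\to R\langle-1\rangle),\qquad F_i^{-1}=(R\langle1\rangle\to B_i).$$

Here $B_i$ is in degree zero, and the maps are multiplication and $1\mapsto x_i\otimes1-1\otimes x_{i+1}$. They are mutually inverse and satisfy the braid relations [Ro]. There is a triangle

$$F_i\to B_i\to\mathbf 1\langle-1\rangle\xrightarrow{\ e_i\ }F_i[1].\tag{2.1}$$

Let $\mathcal G=\mathrm{End}_{\mathrm{Perf}(R^W)}(\mathrm{Perf}\,R)$, formed with *ungraded* modules and given the trivial shift. It is a full subcategory of the derived category of $R\otimes_{R^W}R$. The permutation bimodules $R_w$ define a map $W\to\mathcal G^\times$.

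The *fiber functor* $\omega\colon\mathcal H_\lambda\to\mathcal G$ forgets the grading and passes to the derived category. It takes $F_i$ to $R_{s_i}$.

### 2.2. Admissible functors

A *monomorphism* of spaces is an inclusion of path components.

**Definition 2.1.** A *test pair* in $\mathcal H_\lambda$ is a pair of Soergel bimodules, or a pair $(\mathbf 1\langle-1\rangle,F_i[1])$. A monoidal functor $\Phi\colon\mathcal H_\lambda\to\mathcal K$ over $\mathcal G$ is *admissible* if

$$\mathrm{Map}_{\mathcal K}(\Phi a,\Phi b)\to\mathrm{Map}_{\mathcal G}(\omega a,\omega b)$$

is a monomorphism for every test pair $(a,b)$.

**Lemma 2.2.** *The identity of $\mathcal H_\lambda$ is admissible. Hence so is every fully faithful monoidal functor out of $\mathcal H_\lambda$ over $\mathcal G$.*

*Proof.* For Soergel bimodules, the map includes the set of degree zero bimodule maps into the set of all bimodule maps. For the other test pairs, the source is the set $\mathbb Ce_i$. The target is the set $\mathrm{Ext}^1(R,R_{s_i})$, because $\mathrm{Hom}(R,R_{s_i})=0$. The image of $e_i$ classifies the nonsplit extension $B_i$, so it is nonzero. ∎

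**Observation 2.3.** Suppose $\mathcal K$ receives an admissible functor $\Phi$. Then $\mathrm{Aut}_{\mathcal K}(\mathbf 1)\to\mathrm{Aut}_{\mathcal G}(\mathbf 1)=\mathbb C^\times$ is a monomorphism, and is surjective by linearity. Consequently $\mathcal K^\times\times_{\mathcal G^\times}W$ is discrete. It is the group $\Gamma(\mathcal K)$ of isomorphism classes of invertible objects lying over some $R_w$.

In particular, $T_i\mapsto\Phi(F_i)$ defines a homomorphism $\mathrm{Br}_\lambda\to\Gamma(\mathcal K)$, and hence a coherent map $\mathrm{Br}_\lambda\to\mathcal K^\times$ over $\mathcal G^\times$.

### 2.3. Rigidity

**Proposition 2.4.** *The space of admissible functors $\mathcal H_\lambda\to\mathcal K$ over $\mathcal G$ is discrete. Two such functors are equivalent if they induce the same homomorphism $\mathrm{Br}_\lambda\to\Gamma(\mathcal K)$.*

*Proof.* Given admissible $\Phi$ and $\Phi'$, form the monoidal category

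$$\mathcal P=\mathcal H_\lambda\times_{\mathcal K\times_{\mathcal G}\mathcal K}\mathcal K.$$

Its objects are objects $a\in\mathcal H_\lambda$ with an equivalence $\Phi a\simeq\Phi'a$ over $\omega a$. Paths from $\Phi$ to $\Phi'$ are monoidal sections of $\mathcal P\to\mathcal H_\lambda$.

Consider two objects of $\mathcal P$ over a test pair $(a,b)$. The lifts of a morphism $f\colon a\to b$ form a path space in the fiber of $\mathrm{Map}(\Phi a,\Phi b)\to\mathrm{Map}(\omega a,\omega b)$ over $\omega f$. This fiber is contractible. Thus $\mathcal P\to\mathcal H_\lambda$ is an equivalence on mapping spaces over test pairs.

If the two homomorphisms differ, there is no section. If they agree, each $F_i$ lifts to $\mathcal P$. Then $e_i$ lifts, and so does its fiber $B_i$. Taking products, shifts, sums and summands shows that

$$\mathcal P\times_{\mathcal H_\lambda}\mathrm{SBim}_\lambda\to\mathrm{SBim}_\lambda$$

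is an equivalence. By the universal property of $\mathrm K^b$, the space of sections is contractible. ∎

Let $\mathbf K$ be a 2-category over $\mathrm B\mathcal G$. Call a functor $\mathrm B\mathcal H_\lambda\to\mathbf K$ over $\mathrm B\mathcal G$ admissible if it is so on endomorphisms of the base object.

**Corollary 2.5.** *Restriction is a monomorphism*

$$\mathrm{Map}^{\mathrm{adm}}_{/\mathrm B\mathcal G}(\mathrm B\mathcal H_\lambda,\mathbf K)\to\mathrm{Map}_{/\mathrm B\mathcal G^\times}(\mathrm B\mathrm{Br}_\lambda,\mathbf K^\simeq).$$

*Proof.* Both sides map to the space of lifts of the base object of $\mathrm B\mathcal G$. Over a lift $k$, apply Proposition 2.4 and Observation 2.3 to $\mathrm{End}(k)$. ∎

## 3. Hecke categories of surfaces

### 3.1. Weighted discs

A *weighted disc* $U$ is a finite disjoint union of oriented open discs with nonnegative integer weights $\lambda_j$ of sum $n$. Morphisms are orientation-preserving embeddings under which weights add. With their usual topology, these form an $\infty$-category $\mathrm{Disk}_n$.

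Let $U^\circ$ be the space of unordered configurations with $\lambda_j$ points in the $j$th disc. Ordered configurations define a map $U^\circ\to\mathrm BW\to\mathrm B\mathcal G^\times$.

Ordering and parametrizing the discs identifies $U^\circ$ with $\mathrm B\mathrm{Br}_\lambda$. Observation 2.3 then gives a factorization

$$U^\circ\to\mathrm B\mathcal H_\lambda\to\mathrm B\mathcal G.\tag{3.1}$$

Let $\mathcal E$ be the $\infty$-category of weighted discs with a factorization $U^\circ\to\mathbf H\to\mathrm B\mathcal G$ equivalent to one of the form (3.1). Its morphisms are embeddings together with compatible functors that are fully faithful on hom-categories.

**Proposition 3.1.** *The forgetful functor $\mathcal E\to\mathrm{Disk}_n$ is an equivalence.*

*Proof.* It is essentially surjective. By Lemma 2.2 and Corollary 2.5, it is a monomorphism on mapping spaces. Every embedding is isotopic to a permutation of discs followed by a side-by-side inclusion. The first lifts by relabelling the variables of $R$. The second lifts to a parabolic inclusion $\mathcal H_\lambda\subset\mathcal H_\mu$. ∎

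We obtain a functor $U\mapsto\mathbf H(U)$ and natural maps $U^\circ\to\mathbf H(U)\to\mathrm B\mathcal G$. This is our counterpart of the braiding theorem of [LMRSW].

### 3.2. Gluing

Let $\Sigma$ be a connected oriented surface with a principal circle bundle $N$. Form the circle bundle on $\mathrm{Sym}^n\Sigma$ whose fiber at $\{y_1,\dots,y_n\}$ is $N_{y_1}\otimes\dots\otimes N_{y_n}$. Let $\Lambda^\circ$ be its total space over $\mathrm{Conf}_n\Sigma$.

For a weighted disc $U$ embedded in $\Sigma$, let $\Lambda(U)$ be the total space over $\prod_j\mathrm{Sym}^{\lambda_j}U_j$. This base is contractible, so $\Lambda^\circ|_{U^\circ}\simeq U^\circ\times\Lambda(U)$ naturally. Define

$$\mathbf D=\operatorname*{colim}_{U\in\mathrm{Disk}_{n/\Sigma}}\mathbf H(U)\otimes\Lambda(U),$$

where tensoring with a space means taking the constant colimit over it. This is a 2-category over $\mathrm B\mathcal G$.

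The computation of factorization homology for free algebras gives $\operatorname{colim}U^\circ\simeq\mathrm{Conf}_n\Sigma$ [AF, §5]. Since colimits of spaces commute with pullback,

$$\operatorname*{colim}_U\,U^\circ\times\Lambda(U)\simeq\Lambda^\circ.\tag{3.2}$$

Thus there is a map $\Lambda^\circ\to\mathbf D^\simeq$. Fix a disc $D\subset\Sigma$ of weight $n$ and a base point $o\in\Lambda^\circ$ over $D^\circ$.

**Definition 3.2.** Put $\mathrm{Br}_n(\Sigma,N)=\pi_1(\Lambda^\circ,o)$. Let $\mathcal D_n(\Sigma,N)$ be the smallest full stable subcategory of $\mathrm{End}_{\mathbf D}(o)$ containing all grading shifts of these braids. It is closed under tensor products. We do not adjoin summands.

**Lemma 3.3.** *If $\widehat{\mathcal D}$ is the idempotent completion of $\mathcal D_n(\Sigma,N)$, then $\mathbf D\simeq\mathrm B\widehat{\mathcal D}$.*

*Proof.* The functor $\iota\colon\mathrm B\widehat{\mathcal D}\to\mathbf D$ is fully faithful on hom-categories, and $\Lambda^\circ\to\mathbf D$ lifts along it. Products of Rouquier complexes generate $\mathcal H_\lambda$ under shifts, cones and summands. Hence, for each point of $\Lambda(U)$, the given lift on $U^\circ$ extends uniquely to $\mathbf H(U)$. These extensions assemble into a section of $\iota$, so $\iota$ is an equivalence. ∎

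### 3.3. Proof of Theorem B

By Lemma 3.3, we must describe pointed functors $\mathbf D\to\mathrm B\mathcal K$ over $\mathrm B\mathcal G$. Disregarding base points, restriction to $\Lambda^\circ$ is, by (3.2), the map

$$\lim_U\mathrm{Map}\big(\Lambda(U),\mathrm{Map}_{/\mathrm B\mathcal G}(\mathbf H(U),\mathrm B\mathcal K)\big)\to\lim_U\mathrm{Map}\big(\Lambda(U),\mathrm{Map}_{/\mathrm B\mathcal G^\times}(U^\circ,\mathrm B\mathcal K^\times)\big).$$

By Corollary 2.5, this is a monomorphism on those functors that are admissible on every $\mathbf H(U)$. Its image there consists of the maps whose restriction to each $U^\circ$ has an admissible extension.

Since $\Sigma$ is connected, every $U$ maps to $D$ in $\mathrm{Disk}_{n/\Sigma}$. The spaces $\Lambda(U)$ are connected as well. Both conditions can therefore be checked on $D$, at the base point.

Finally, by Observation 2.3, pointed lifts of $\Lambda^\circ$ to $\mathrm B\mathcal K^\times$ form the set of homomorphisms $\mathrm{Br}_n(\Sigma,N)\to\Gamma(\mathcal K)$ over $W$. Taking the fiber over $\Phi$ and using Proposition 2.4 proves the theorem. ∎

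### 3.4. The torus

Let $\Sigma=\mathbb R/n\mathbb Z\times\mathbb R/\mathbb Z$, with base points $y_i=(i,0)$. Let $N$ have degree one, trivialized away from $*=(\frac12,\frac12)$. Choose $D$ to contain $*$ and the segment from $y_1$ to $y_n$. We write $\mathcal D_n=\mathcal D_n(\Sigma,N)$.

Let $T_i$ be the half twist of $y_i$ and $y_{i+1}$. Let $X_i$ move $y_i$ around its vertical circle, and let $\pi$ translate all points one horizontal step. With suitable directions, these generate $\pi_1\mathrm{Conf}_n\Sigma$, subject to the relations of §1.1 with $q=1$; see [Bi] and [Ch, §1.4].

The following familiar fact (compare [MS]) accounts for $q$.

**Lemma 3.4.** *$\mathrm{Br}_n(\Sigma,N)$ is the double affine braid group.*

*Proof.* Lift the generators using the trivialization of $N$. The homotopy $\pi X_i\pi^{-1}\simeq X_{i+1}$ sweeps one point over the vertical annulus between $y_i$ and $y_{i+1}$. It meets $*$ only when $i=n$, and then exactly once. The remaining relations are realized in a vertical or horizontal annulus avoiding $*$.

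So the relations of §1.1 hold with $q$ a generator of the fundamental group of the circle fiber. The resulting homomorphism is an isomorphism modulo $q$. As $\mathrm{Conf}_n\Sigma$ is aspherical, the fiber class has infinite order, and the homomorphism is an isomorphism. ∎

## 4. The affine Hecke category

### 4.1. Recollections

The affine symmetric group $W_a$ has simple reflections indexed by $\mathbb Z/n$. It acts on $R$ through $W$, with $\alpha_0=x_n-x_1$. Let $\mathcal H_a$ be $\mathrm K^b$ of the Karoubi envelope of the diagrammatic Hecke category of this realization [EW]. Rotating the indices gives the crossed product $\mathcal H^{\mathrm{ext}}=\mathcal H_a\rtimes\mathbb Z$.

Let $\mathcal J$ be the poset of proper subsets of $\mathbb Z/n$. For $J\in\mathcal J$, the full parabolic subcategory $\mathcal H_J\subset\mathcal H_a$ consists of complexes of Soergel bimodules for $W_J$.

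We use these facts from [ARV, §6] about the positive and negative Rouquier complexes $\Delta_w,\nabla_w$ for $w\in W_a$.

* They are invertible, and multiplicative when lengths add.
* All graded Ext groups from $\Delta_w$ to $\nabla_{w'}$ vanish for $w\ne w'$.
* For a lower Bruhat ideal $\Omega$, the shifts of the $\Delta_w$ with $w\in\Omega$ generate the same stable subcategory $\mathcal H_\Omega$ as those of the $\nabla_w$. Moreover $\mathcal H_{W_J}=\mathcal H_J$ and $\mathcal H_{W_a}=\mathcal H_a$.

### 4.2. A colimit presentation

The analogue of the next statement for D-modules is due to Tao and Travkin [TT].

**Proposition 4.1.** *The functor $\mathcal A:=\operatorname{colim}_{\mathcal J}\mathcal H_J\to\mathcal H_a$ is an equivalence, where the colimit is taken in monoidal categories.*

*Proof.* For a lower ideal $\Omega$, put

$$\mathcal N_{\Omega,J}=\mathcal H_{\Omega W_J}\otimes_{\mathcal H_J}\mathcal A,\qquad\mathcal N_\Omega=\operatorname{colim}_{\mathcal J}\mathcal N_{\Omega,J}.$$

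The poset $\mathcal J$ is contractible, so $\mathcal N_{\{1\}}=\mathcal A$. It also follows that $\mathcal A$-modules are the limit of the categories of $\mathcal H_J$-modules [HA, §4.8.5]. Hence $\mathcal N_{W_a}=\mathcal H_a\otimes_{\mathcal A}\mathcal A=\mathcal H_a$.

By passage to a filtered colimit, it suffices to prove $\mathcal N_{\Omega'}\simeq\mathcal N_\Omega$ when $\Omega$ is finite, $w\ne1$ is maximal in $\Omega$, and $\Omega'=\Omega\setminus\{w\}$. Let $K$ be the right descent set of $w$, and let $\mathcal J'$ consist of those $J$ that meet $K$. The inclusions $J\supset J\cap K\subset K$ show that $\mathcal J'$ is contractible. For $J\in\mathcal J'$ we have $\Omega W_J=\Omega'W_J$.

*Step 1.* For $J\notin\mathcal J'$, we claim that the following is a pushout of right $\mathcal H_J$-modules:

$$\begin{array}{ccc}\mathcal H_{\Omega'}\otimes_{\mathcal H_\emptyset}\mathcal H_J&\to&\mathcal H_{\Omega}\otimes_{\mathcal H_\emptyset}\mathcal H_J\\ \downarrow&&\downarrow\\ \mathcal H_{\Omega'W_J}&\to&\mathcal H_{\Omega W_J}.\end{array}$$

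The top arrow is fully faithful and has linear left and right adjoints. Its orthogonal complements are generated by $\Delta_w$ and $\nabla_w$, and its quotient is free on $\Delta_w$. The adjoints, with their unit and counit, extend to the pushout by the identity on $\mathcal H_{\Omega'W_J}$.

The pushout therefore contains $\mathcal H_{\Omega'W_J}$ fully faithfully, with left complement $\Delta_w\mathcal H_J$, right complement $\nabla_w\mathcal H_J$, and quotient free on $\Delta_w$. The same description holds for $\mathcal H_{\Omega W_J}$, because $w$ is minimal in $wW_J$.

Now test the comparison functor on sources in $\mathcal H_{\Omega'W_J}$ or $\Delta_w\mathcal H_J$, and targets in $\mathcal H_{\Omega'W_J}$ or $\nabla_w\mathcal H_J$. In each case the morphisms vanish, or are computed in the common subcategory, or are computed in the common quotient. These objects generate, which proves the claim.

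*Step 2.* Fix a functor $\mathcal N_{\Omega'}\to\mathcal Z$, and let $E_J$ be the space of its extensions from $\mathcal N_{\Omega',J}$ to $\mathcal N_{\Omega,J}$. For $J\in\mathcal J'$ this is a point. For other $J$, Step 1 gives $E_J\simeq E_\emptyset$. Since $\mathcal J'$ is upward closed, $\lim_JE_J$ is a fiber of

$$\mathrm{Map}(|\mathcal J|,E_\emptyset)\to\mathrm{Map}(|\mathcal J'|,E_\emptyset).$$

This map is an equivalence. So the functor extends uniquely to $\mathcal N_\Omega$. ∎

**Corollary 4.2.** *There is a monoidal functor $\mathcal H^{\mathrm{ext}}\to\mathcal D_n$ taking $F_i$ to $T_i$ and the rotation to $\pi$.*

*Proof.* Let $A$ be a thin horizontal annulus around the base points. Cut it along the vertical arcs at $i+\frac12$ for $i\notin J$, and weight each component by the number of base points in it. Call the result $U_J$. Integer translations permute the $U_J$ and extend to an action of $\mathbb R$ on $A$. We obtain a functor $\mathcal J\rtimes\mathbb Z\to\mathrm{Disk}_{n/A}$.

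The base configuration identifies $U_J^\circ$ with $\mathrm B\mathrm{Br}_J$ equivariantly. Hence $J\mapsto\mathrm B\mathcal H_J$, with rotation acting by relabelling variables, lifts this diagram to $\mathcal E$. By Proposition 3.1, it agrees with $J\mapsto\mathbf H(U_J)$.

Since $N$ is trivialized on $A$, Proposition 4.1 gives a pointed functor

$$\mathrm B\mathcal H^{\mathrm{ext}}=(\operatorname{colim}_{\mathcal J}\mathrm B\mathcal H_J)_{h\mathbb Z}\to\mathbf D.$$

It has the stated effect on braids. These generate $\mathcal H^{\mathrm{ext}}$ under shifts and cones, so the image lies in $\mathcal D_n$. ∎

## 5. The polynomial representation

Zero loci and fiber products in this section are derived. For the finite type quotient stacks that occur, $\mathrm{Perf}$ takes fiber products to relative tensor products, and linear functors are given by kernels [BFN, Theorem 1.2]. A *sheaf* means a quasicoherent sheaf in cohomological degree zero.

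### 5.1. The Grothendieck–Springer map

Let $\mathfrak y=\mathfrak{gl}_n/(GL_n\times\mathbb G_m)$, where $\mathbb G_m$ gives linear functions degree two. Write $(V,\xi_0)$ for the universal vector space and endomorphism.

Let $\mathfrak x\to\mathfrak y$ parametrize $\xi_0$-stable flags $V=V_0\supset\dots\supset V_n=0$. The endomorphism acts on $\mathcal L_j=V_{j-1}/V_j$ by a function $x_j$. Let $p_i\colon\mathfrak x\to\mathfrak x_i$ forget $V_i$. Put

$$\mathcal K^{\mathrm{fin}}=\mathrm{End}_{\mathrm{Perf}\,\mathfrak y}(\mathrm{Perf}\,\mathfrak x),\qquad\mathcal B_i=p_i^*p_{i*}\langle-1\rangle,\qquad X_j=\mathcal L_j\otimes-.$$

The stack $\mathfrak x$ is a relative anticanonical divisor in a $\mathbb P^1$-bundle over $\mathfrak x_i$, up to a grading shift. Thus $p_i^!$ is a grading shift of $p_i^*$, and $\mathcal B_i$ is self-adjoint up to shift.

The kernel of $p_i^*p_{i*}$ is the structure sheaf of $\mathfrak x\times_{\mathfrak x_i}\mathfrak x$. This stack parametrizes two stable lines $\ell,\ell'$ in $V_{i-1}/V_{i+1}$; primes refer to the input of a kernel. In coordinates

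$$\ell=\langle(1,0)\rangle,\qquad\ell'=\langle(r,s)\rangle,\qquad\xi_0=\begin{pmatrix}a&b\\0&d\end{pmatrix},$$

its equation is $s((d-a)r-bs)=0$. It is therefore the union of the diagonal and the blow-up $Z_i$ of the locus $a=d$, $b=0$. We read off:

* **(Z1)** The functor with kernel $\mathcal O_{Z_i}$ fixes $p_i^*$, since the blow-up pushes $\mathcal O$ forward to $\mathcal O$.
* **(Z2)** The ideal of $Z_i$ is generated by $x_i-x_{i+1}'$ and is isomorphic to $\mathcal O_{\mathrm{diag}}\langle2\rangle$.
* **(Z3)** The ideal of the diagonal is $\mathcal L_i^{-1}\otimes\mathcal L_{i+1}'\otimes\mathcal O_{Z_i}$.

We also use the following theorem of Bezrukavnikov and Riche [BR, §§1.3, 2.2]: the convolution of the $\mathcal O_{Z_i}$ along a reduced word for $w\in W$ is the structure sheaf of a component $Z_w$ of $\mathfrak x\times_{\mathfrak y}\mathfrak x$ that depends only on $w$.

**Lemma 5.1.** *The kernel of any product of the $\mathcal B_i$ is a sheaf.*

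*Proof.* Ignore grading shifts. If $ws_i>w$, then $\mathcal O_{Z_w}\mathcal B_i$ is an extension of $\mathcal O_{Z_{ws_i}}$ by $\mathcal O_{Z_w}$, by (Z2). If $ws_i<w$, it equals $\mathcal O_{Z_{ws_i}}\mathcal B_i$, by (Z1). By induction, every product is an iterated extension of sheaves $\mathcal O_{Z_w}$. ∎

The Kostant slice $\mathfrak s=\operatorname{Spec}R^W$ parametrizes triples $(V,\xi_0,e)$ with $e$ a cyclic vector. The map $\mathfrak s\to\mathfrak y$ is smooth and affine, and its image is the regular locus. The pullbacks of $\mathfrak x$ and $\mathfrak x_i$ are $\operatorname{Spec}R$ and $\operatorname{Spec}R^{s_i}$. Base change thus defines a monoidal functor $\mathcal K^{\mathrm{fin}}\to\mathcal G$.

**Proposition 5.2.** *There is a monoidal functor $\mathcal H_n\to\mathcal K^{\mathrm{fin}}$ over $\mathcal G$ with $B_i\mapsto\mathcal B_i$ and $F_i^{-1}\mapsto\mathcal O_{Z_i}\langle-1\rangle$. The images of the $F_i$ and the objects $X_j$ satisfy* (1.1) *up to isomorphism.*

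*Proof.* Base change to $\mathfrak s/\mathbb G_m$ takes $\mathcal B_i$ to the graded bimodule $B_i$. We claim it is an equivalence on mapping spaces between shifted products of the $\mathcal B_i$.

By adjunction, we may assume that the target is $\mathcal O_{\mathrm{diag}}$. By Lemma 5.1, the mapping space is then a set of maps of sheaves. The stack $\mathfrak x$ is smooth and its irregular locus has codimension at least two, so these maps can be computed over the regular locus. There, both kernels are pulled back from the corresponding bimodules along the gerbe $\mathfrak y^{\mathrm{reg}}\to\mathfrak s/\mathbb G_m$. Pullback of sheaves to a gerbe is fully faithful, which proves the claim.

Adjoin sums and summands, invert the resulting equivalence with $\mathrm{SBim}_n$, and apply the universal property of $\mathrm K^b$. By (Z2), the image of $F_i^{-1}$ is as stated. The image of $F_i$ is the ideal of the diagonal, shifted by $\langle-1\rangle$. So (Z3) says $F_i\cong X_i^{-1}F_i^{-1}X_{i+1}$. Finally, $\mathcal L_j$ is pulled back along $p_i$ when $j\ne i,i+1$. ∎

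### 5.2. Lattice chains and a slice

For $\xi=\xi_0+z\xi_1+\dots\in\mathfrak{gl}_n[[z]]$, put $t_j=\operatorname{tr}(\xi_0^j\xi_1)$. Define

$$\mathfrak Y=\{t_0=\dots=t_{n-2}=0\}\big/\big((GL_n[[z]]\rtimes\mathbb G_m^{\mathrm{rot}})\times\mathbb G_m\big),\qquad\mathfrak X=\mathfrak Y\times_{\mathfrak y}\mathfrak x.$$

Here $\mathbb G_m^{\mathrm{rot}}$ rescales $z$. Let $\mathcal Q$ be the line bundle $(z)/(z^2)$.

The stack $\mathfrak X$ parametrizes chains of $\xi$-stable lattices $L_j\supset L_{j+1}$, with quotients of rank one and $L_{j+n}=zL_j$, subject to the displayed equations. Extend the notation by $\mathcal L_j=L_{j-1}/L_j$ for all $j\in\mathbb Z$. Then $\mathcal L_{j+n}=\mathcal Q\otimes\mathcal L_j$ and $x_{j+n}=x_j$.

The coefficient of $z$ in $\operatorname{tr}\xi^{j+1}$ is $(j+1)t_j$, so $t_j$ is independent of the lattice. Hence $L_\bullet\mapsto L_{\bullet+1}$ defines an automorphism $\sigma$ of $\mathfrak X$.

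Our slice is

$$S_0=\big(\{t_0=\dots=t_{n-2}=0,\ t_{n-1}=1\}/GL_n[[z]]\big)\times_{\mathfrak{gl}_n/GL_n}\mathfrak s,\qquad S=S_0\times_{\mathfrak s}\operatorname{Spec}R.$$

Thus $S=S_0\times_{\mathfrak Y}\mathfrak X$. Write $\kappa\colon S\to\mathfrak X$ for the projection.

**Lemma 5.3.** *The stack $\mathfrak X$ is classical, and $\kappa$ is affine and flat. The map $\mathcal O_{\mathfrak X}\to\kappa_*\mathcal O_S$ is injective, and each $\alpha_i$ acts injectively on its cokernel $\mathcal M$.*

*Proof.* Take $\xi_0$ upper triangular. We claim that $x_1,\dots,x_n,t_0,\dots,t_{n-1}$ is a regular sequence of functions of $(\xi_0,\xi_1)$.

Where the $x_j$ vanish, $\xi_0$ is nilpotent. The matrices of Jordan type $\mu$ have codimension $\sum_j(j-1)\mu_j\ge n-\mu_1$ among strictly upper triangular matrices [Sp]. For each such matrix, the $t_j$ impose $\mu_1$ independent linear conditions on $\xi_1$. The common zero locus therefore has codimension $2n$, which proves the claim.

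These functions are homogeneous, so we may reorder them. It follows that $\mathfrak X$ is classical, that $\alpha_i$ is a nonzerodivisor on it, and that $t_{n-1}$ is a nonzerodivisor both on $\mathfrak X$ and modulo $\alpha_i$.

If $t_{n-1}\ne0$, then $\xi_0^{n-1}$ is independent of the lower powers, so $\xi_0$ has a cyclic vector. Loop rotation uniquely normalizes $t_{n-1}$ to $1$. Thus $\kappa$ is affine, and faithfully flat over $\{t_{n-1}\ne0\}$. Consequently $\mathcal O_{\mathfrak X}\to\kappa_*\mathcal O_S$ is injective and remains so modulo $\alpha_i$. The snake lemma finishes the proof. ∎

Replacing $\mathbb C[[z]]$ by $\mathbb C[z]/z^m$ for $m\ge2$ gives finite type stacks $\mathfrak X^{(m)}$ and $S^{(m)}$. Put

$$\mathcal C=\operatorname{colim}_m\mathrm{Perf}\,\mathfrak X^{(m)},\qquad\mathcal S=\operatorname{colim}_m\mathrm{Perf}\,S^{(m)}.$$

Group cohomology commutes with these filtered colimits, so $\mathcal C$ and $\mathcal S$ are full subcategories of $\mathrm{QCoh}\,\mathfrak X$ and $\mathrm{QCoh}\,S$. The stack $\mathfrak X$ is the quotient of an affine scheme by a connected prosolvable group. Hence $\mathcal C$ is thickly generated by the shifts of monomials in the $\mathcal L_j^{\pm1}$ and $\mathcal Q^{\pm1}$. In particular, $\sigma^*$ preserves $\mathcal C$.

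The category $\mathcal G$ acts on $\mathcal S$ by base change. Define the monoidal category

$$\mathcal K=\mathrm{End}(\kappa^*\colon\mathcal C\to\mathcal S)\times_{\mathrm{End}(\mathcal S)}\mathcal G.$$

An object consists of an endofunctor $E$ of $\mathcal C$, an object $M\in\mathcal G$, and an equivalence $\kappa^*E\simeq M\kappa^*$. Base change along $S_0\to\mathfrak Y\to\mathfrak y$ defines a monoidal functor $\mathcal K^{\mathrm{fin}}\to\mathcal K$ over $\mathcal G$. With Proposition 5.2, we obtain $\Phi\colon\mathcal H_n\to\mathcal K$.

### 5.3. Admissibility

**Proposition 5.4.** *The functor $\Phi$ is admissible.*

*Proof.* Let $E$ be obtained by base change from an object of $\mathcal K^{\mathrm{fin}}$ whose kernel is a sheaf. Write $\mathrm{Nat}$ for the complex of natural transformations between functors $\mathcal C\to\mathrm{QCoh}\,\mathfrak X$. We first show that, for every sheaf $\mathcal F$ on $\mathfrak X$,

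$$H^{<0}\,\mathrm{Nat}(E,\mathcal F\otimes-)=0.\tag{5.1}$$

This complex is a limit of the corresponding complexes for the restrictions to $\mathrm{Perf}\,\mathfrak X^{(m)}$. Those restrictions have kernels on $\mathfrak X\times_{\mathrm B\mathbb G_m}\mathfrak X^{(m)}$. The kernel for $E$ is obtained from a sheaf by pullbacks and an affine pushforward, so it lies in degrees $\le0$. The kernel for $\mathcal F\otimes-$ is the pushforward of $\mathcal F$ along the graph of $\mathfrak X\to\mathfrak X^{(m)}$. The graph is affine, so this kernel is a sheaf. This proves (5.1).

By the definition of $\mathcal K$, the fiber of $\mathrm{Hom}_{\mathcal K}(E,\mathbf 1)\to\mathrm{Hom}_{\mathcal G}(M,\mathbf 1)$ is

$$\operatorname{fib}\big(\mathrm{Nat}(E,\mathrm{id})\to\mathrm{Nat}(E,\kappa_*\kappa^*)\big)=\mathrm{Nat}(E,\mathcal M\otimes-)[-1].\tag{5.2}$$

A map of complexes induces a monomorphism of spaces if its fiber has no cohomology in degrees $\le0$.

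Soergel bimodules have duals, so a test pair of Soergel bimodules reduces to one of the form $(B,\mathbf 1)$. Lemma 5.1, (5.1) and (5.2) settle this case.

The remaining test pairs reduce to $(F_i^{-1}\langle-1\rangle,\mathbf 1[1])$. For $E=\Phi(F_i^{-1}\langle-1\rangle)$ we must show, in addition to (5.1), that $H^0\mathrm{Nat}(E,\mathcal M\otimes-)=0$.

On a natural transformation $\eta\colon E\to\mathcal M\otimes-$, multiplication by $\alpha_i$ on the input agrees with multiplication on the output. On $Z_i$, however, $\alpha_i'=-\alpha_i$. Hence $\alpha_i\eta=0$. By Lemma 5.3, the cone of $\alpha_i$ on $\mathcal M$ is a sheaf. Applying (5.1) to this sheaf shows that $\alpha_i$ is injective on $H^0$. Therefore $\eta=0$. ∎

### 5.4. The double affine relations

Define $f_j(y)$ for $j\in\mathbb Z$ by $f_0=1$ and $f_j=(y-x_j)f_{j-1}$. On $S$, modulo $z^2$,

$$\det(y-\xi)\equiv f_n(y)\Big(1-z\sum_{j\ge0}t_jy^{-j-1}\Big)\equiv f_n(y)-z.$$

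For the last step, note that the coefficient of $z$ is a polynomial in $y$, and that $t_0=\dots=t_{n-2}=0$ and $t_{n-1}=1$. The Cayley–Hamilton theorem gives

$$f_n(\xi)\equiv z\pmod{z^2}.\tag{5.3}$$

It follows that $L_j=f_j(\xi)L_0$ on $S$. For $1\le j\le n$, the vector $f_{j-1}(\xi)e$ trivializes $\kappa^*\mathcal L_j$, and this trivialization describes the object $X_j\in\mathcal K$.

Let $c$ be the automorphism of $S$ over $S_0$ with $c^*x_j=x_{j+1}$. Multiplication by $\xi-x_1$ is an isomorphism of lattice chains

$$\kappa c\simeq\sigma\kappa.$$

It makes $\sigma^*$ an invertible object $\pi\in\mathcal K$ over the $n$-cycle. Let $q\in\mathcal K$ be $\mathcal Q\otimes-$, with $\kappa^*\mathcal Q$ trivialized by $z$.

**Proposition 5.5.** *The objects $T_i=\Phi(F_i)$, $X_j$, $\pi$ and $q$ define a homomorphism from the double affine braid group to $\Gamma(\mathcal K)$ over $W$.*

*Proof.* The braid relations and (1.1) hold already in $\mathcal K^{\mathrm{fin}}$. The bundle $\mathcal Q$ and its trivialization come from $\mathfrak Y$ and $S_0$, and $\pi$ preserves them. So $q$ commutes with the other generators.

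Conjugation by $\pi$ takes $\mathcal L_j$ with its trivialization $f_{j-1}(\xi)e$ to $\mathcal L_{j+1}$ with the trivialization $f_j(\xi)e$. For $j<n$ this is $X_{j+1}$. For $j=n$, (5.3) identifies $f_n(\xi)e$ with $z\otimes e$ in $\mathcal Q\otimes\mathcal L_1$. The result is then $qX_1$.

It remains to treat the $T_i$. The object $\Phi(B_i)$ and its counit, and therefore $T_i$, are determined by the Cartesian square

$$\begin{array}{ccc}S&\to&\mathfrak X\\ \downarrow&&\downarrow\\ S_0\times_{\mathfrak s}\operatorname{Spec}R^{s_i}&\to&\mathfrak Y\times_{\mathfrak y}\mathfrak x_i.\end{array}$$

The iterated isomorphism $\kappa c^m\simeq\sigma^m\kappa$ is multiplication by $f_m(\xi)$. Suppose either that $m=1$ and $i<n-1$, or that $m=n$. Then $f_m$ is invariant under $s_{i+m}$, with the index taken modulo $n$. The isomorphism therefore descends to the bottom row and identifies the squares for $i$ and $i+m$. This gives $\pi^mT_i\pi^{-m}\cong T_{i+m}$ in $\mathcal K$, completing (1.2). ∎

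## 6. The main theorem

*Proof of Theorem A.* Part (3) is Corollary 4.2.

*Part (4).* Apply Theorem B using Propositions 5.4 and 5.5 and Lemma 3.4. We obtain monoidal functors

$$\mathcal D_n\to\mathcal K\to\mathrm{End}(\mathcal C).$$

To compute $K_0(\mathcal C)$, write $\mathfrak X$ as the quotient of $\operatorname{Spec}A$ by the Iwahori subgroup and the two copies of $\mathbb G_m$. Let $\mathfrak u$ be the Lie algebra of the prounipotent radical. Morphisms between the generating line bundles are computed by weight spaces of the Chevalley complex $A\otimes\bigwedge\mathfrak u^*$, formed with the continuous dual.

Disregard the grading shift. Every generator of this complex other than the $x_j$ has a negative affine root as its weight, and the weight zero part is $R$. The line bundles therefore give a semiorthogonal decomposition of $\mathcal C$ into copies of the category of graded perfect $R$-complexes. It follows that $K_0(\mathcal C)$ is free on $[\mathcal O]$ over $\mathbb Z[v^{\pm1},q^{\pm1}][X_1^{\pm1},\dots,X_n^{\pm1}]$.

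We have $\pi[\mathcal O]=[\mathcal O]$. Proposition 5.2 and (Z1) give $T_i[\mathcal O]=v[\mathcal O]$. The quadratic relation follows from (2.1) and $F_iB_i\simeq B_i\langle1\rangle$. Hence $K_0(\mathcal C)$ is the polynomial representation.

*Part (1).* By definition, shifts of braids span $K_0(\mathcal D_n)$. The quadratic relation holds there for the reason just given, so there is a surjection $\ddot H_n\to K_0(\mathcal D_n)$. The composite

$$\ddot H_n\to K_0(\mathcal D_n)\to\mathrm{End}\,K_0(\mathcal C)$$

is the polynomial representation, which is faithful. The surjection is therefore an isomorphism.

*Part (2).* The topological group of diffeomorphisms of $\Sigma$ fixing the closure of $D$ pointwise is homotopy equivalent to $\mathrm{Br}_3$ [ES]. It acts on $N$ through the trivialization away from $*\in D$. It therefore acts on the diagram defining $\mathbf D$, fixing $o$, and hence by monoidal equivalences on $\mathrm{End}_{\mathbf D}(o)$.

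The map $\Lambda^\circ\to\mathbf D^\simeq$ is equivariant. So this action preserves $\mathcal D_n$ and permutes its braids by the modular action. By (1), it induces the modular action on $K_0(\mathcal D_n)\cong\ddot H_n$. ∎
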